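\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\mkB}{\mathfrak{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A short proof of uniform bounds in FPP]{A short proof of Alexander's uniform fluctuation and wandering bounds in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

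\begin{abstract}
For first passage percolation on isotropic random graphs in $\RR^d$, Alexander showed that exponential concentration of single passage times on a powerlike scale $\sigma_r$ implies the same concentration simultaneously for all well-separated pairs in a cylinder of length $r$ and radius of order $\Delta_r=(r\sigma_r)^{1/2}$. He also showed that the nonrandom error is $O(\sigma_r)$, and that geodesics wander $O(\Delta_r)$ uniformly in their endpoints. We give a short, self-contained proof of all three results, under the same hypotheses and for every $d\geq2$. The nonrandom error is treated first. For any slope $\nu$ slightly above the time constant, the best constant $M$ in $ET(0,x)\leq\nu|x|+M\sigma_{|x|}$ is finite, and we show that $M\leq\theta M+C$ with $\theta<1$ and $C$ independent of $\nu$. The uniform bounds then follow from the triangle inequality and union bounds, with no coarse-graining of geodesics.
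\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

First passage percolation (FPP) makes a graph $\GG=(\VV,\EE)$ into a random metric space. Each edge receives a random nonnegative passage time, the time $T(\Gamma)$ of a path $\Gamma$ is the total over its edges, and the distance between two vertices is
\[
  T(x,y)=\inf\{T(\Gamma):\Gamma\text{ joins $x$ to $y$}\}.
\]
A minimizing path is called a \emph{geodesic} and written $\Gamma_{xy}$.

Suppose that $\GG$ lies in $\RR^d$, that $T$ looks Euclidean at large distances, and that passage times over distance $r$ fluctuate by at most about $\sigma_r$. A sideways detour of size $w$ lengthens a trip of length $r$ by about $w^2/r$. Fluctuations can therefore pay only for detours up to the scale
\[
  \Delta_r=(r\sigma_r)^{1/2}.
\]
To turn this into a proof one needs two things. Concentration must hold for many pairs of points at once, because the point through which a geodesic detours is random. Also, the \emph{nonrandom error} $ET(0,x)-\mu|x|$, where $\mu$ is the time constant, must be no larger than the fluctuations.

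Both are classical if one accepts logarithmic losses. Starting from concentration on the scale $r^{1/2}$, which is due on the lattice to Kesten \cite{Ke93}, bounds of order $r^{1/2}$ times a power of $\log r$ for the nonrandom error were obtained in \cite{Al93,Al97,HN01,Te18}. For Euclidean FPP, Damron and Wang \cite{DW16} reduced the loss to any iterate of the logarithm. Alexander \cite{Al24} removed it altogether for a class of isotropic random graphs, assuming exponential concentration of each single passage time. The core of that 86-page paper is a multiscale coarse-graining of geodesics. Bounds without logarithms also appear in the later work of Basu, Sidoravicius and Sly \cite{BSS23} on planar models, and of Armstrong and Bou-Rabee \cite{AB26} on continuum models with bounded densities. Those two papers have different hypotheses and a further goal, since they prove concentration instead of assuming it.

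Here we give a short proof of the three theorems of \cite{Al24}. It uses no result from any of the papers just mentioned. The ideas taken from earlier work are listed in Remark \ref{credit}.

The letters $C,c$ stand for positive constants which may change between occurrences, while $C_1,C_2,\dots$ keep their values. Unless we say otherwise, constants depend only on the model and on the data in A1--A3 below. We take $d\geq2$, write $x=(x_1,x^*)\in\RR\times\RR^{d-1}$, and let $\mkB_{d-1}$ be the closed unit ball of $\RR^{d-1}$.

The model is that of \cite{Al24}. The graph $\GG$ is random, its vertices are points of $\RR^d$, and $|e|$ is the Euclidean length of the edge $e$. The \emph{restriction} of $\GG$ to a set $A$ consists of the edges having an endpoint in $A$, together with their endpoints.

\medskip
\noindent{\bf A1. The graph.}
\begin{itemize}
\item[(i)] The law of $\GG$ is invariant under translations and rotations.
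\item[(ii)] $\VV$ meets every open ball of radius 1.
\item[(iii)] For some $\beta\geq1$, the restrictions of $\GG$ to any two measurable sets at distance at least $\beta$ are independent.
\item[(iv)] Almost surely, any two vertices $x,y$ are joined by a path of Euclidean length at most $C|y-x|$.
\item[(v)] For $r,a\geq1$ and any ball $B$ of radius $r$, $P(|\VV\cap B|\geq ar^d)\leq Ce^{-ca}$.
\end{itemize}

\medskip
\noindent{\bf A2. The edge times.} The passage time of $e$ is $\eta_e|e|$. Given $\GG$, the $\eta_e$ are i.i.d.\ with a fixed continuous law on $[0,\infty)$, and $Ee^{\lambda\eta_e}<\infty$ for some $\lambda>0$.

\medskip
Let $\varphi(x)$ be the vertex nearest to $x\in\RR^d$, with ties broken in any manner. Setting $T(x,y)=T(\varphi(x),\varphi(y))$ and $\Gamma_{xy}=\Gamma_{\varphi(x)\varphi(y)}$ extends $T$ to a pseudometric on $\RR^d$.

\medskip
\noindent{\bf A3. Concentration for a single pair.} There are a positive nondecreasing function $\sigma_r=\sigma(r)$ on $(0,\infty)$ and exponents $0<\chi_1<\chi_2<1$ such that
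\begin{equation}\label{power}
  c\left(\frac sr\right)^{\chi_1}\leq\frac{\sigma_s}{\sigma_r}\leq C\left(\frac sr\right)^{\chi_2}\qquad\text{for } s\geq r\geq1,
\end{equation}
and
\begin{equation}\label{conc}
  P\Big(|T(x,y)-ET(x,y)|\geq t\sigma(|y-x|)\Big)\leq Ce^{-ct}\qquad\text{for } x\neq y,\ t\geq0.
\end{equation}

\medskip
These conditions are implied by A1--A3 of \cite{Al24}, where $\sigma$ is increasing by a standing convention. There \eqref{power} is imposed only for large $r$, which is equivalent for positive nondecreasing $\sigma$. Graphs satisfying A1 are constructed in \cite[Section 2]{Al24}.

By A1(i) we have $ET(x,y)=h(|y-x|)$, where $h(r)=ET(0,re_1)$, and $h$ is subadditive. The next lemma collects routine properties of the model; its proof is at the end of Section \ref{last}.

\begin{lemma}\label{routine}
Assume A1--A3.
\begin{itemize}
\item[(i)] Almost surely, every edge has length at most $\beta$.
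\item[(ii)] There is $C_1$ such that for each ball $B$ of radius $\rho\geq1$, the variable $D(B)=\sup_{x,y\in B}T(x,y)$ satisfies $Ee^{D(B)/C_1}\leq e^\rho$. In particular $ED(B)\leq C_1\rho$.
\item[(iii)] The time constant $\mu=\lim_{r\to\infty}h(r)/r=\inf_{r>0}h(r)/r$ exists and lies in $(0,\infty)$.
\item[(iv)] $h(r)\leq C\sigma_r$ for $0<r\leq1$.
\end{itemize}
\end{lemma}

The main theorem concerns the cylinders
\[
  G_r(K)=[0,r]\times K\Delta_r\mkB_{d-1}.
\]

\begin{theorem}[{\cite[Theorem 1.3]{Al24}}]\label{main}
Assume A1--A3 and let $\ep>0$. There are constants $C,c$, depending on $\ep$, such that whenever $r\geq1$, $K\geq1$ and $t\geq CK^2$,
\begin{equation}\label{main1}
  P\Big(\exists\, x,y\in G_r(K):\ |y-x|\geq\ep r,\ |T(x,y)-ET(x,y)|\geq t\sigma_r\Big)\leq Ce^{-ct}
\end{equation}
and
\begin{equation}\label{main2}
  P\Big(\exists\, x,y\in G_r(K):\ T(x,y)\leq h(|(y-x)_1|)-t\sigma_r\Big)\leq Ce^{-ct}.
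\end{equation}
\end{theorem}

When the cylinder has radius at most $r$, the condition $|y-x|\geq\ep r$ can in fact be dropped; see Proposition \ref{allpairs}. The second theorem bounds the nonrandom error.

\begin{theorem}[{\cite[Theorem 1.5]{Al24}}]\label{nonrandom}
Assume A1--A3. Then $\mu r\leq h(r)\leq\mu r+C\sigma_r$ for all $r>0$.
\end{theorem}

The third confines geodesics to a somewhat wider and longer cylinder. For $r\geq1$ and $s>0$ put
\begin{equation}\label{wLm}
  w=s\Delta_r,\qquad L=\max(r,w),\qquad m=\frac{w^2}{L}=\min(s^2\sigma_r,s\Delta_r),
\end{equation}
and let $G_{r,s}=[-m,r+m]\times w\mkB_{d-1}$.

\begin{theorem}[{\cite[Theorem 1.6]{Al24}}]\label{wander}
Assume A1--A3. There are constants $C,c$ such that whenever $r\geq1$, $K\geq1$ and $s\geq CK$,
\begin{multline*}
  P\Big(\exists\, x,y\in G_r(K):\ |(y-x)^*|\leq(y-x)_1,\ \Gamma_{xy}\not\subset G_{r,s}\Big)\\
  \leq Ce^{-cm/\sigma_L}=\begin{cases}Ce^{-cs^2}&\text{if } s\leq r/\Delta_r,\\
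  Ce^{-cs\Delta_r/\sigma(s\Delta_r)}&\text{if } s>r/\Delta_r.\end{cases}
\end{multline*}
\end{theorem}

In \cite{Al24} the overhang $m$ carries an extra factor $\log r$ when $s^2\leq C\log r$, so the version above is slightly stronger. The condition $s\geq CK$ is displayed there only in the first case. Such a condition is needed in both, since for $s<K$ the endpoints themselves may lie outside $G_{r,s}$.

\begin{remark}\label{strategy}
In \cite{Al24} the downward deviations in Theorem \ref{main} come first, and Theorem \ref{nonrandom} is derived from them. We go in the opposite direction.
\begin{itemize}
\item[(1)] Suppose $h(s)\leq\nu s+M\sigma_s$ for all $s$. Chaining extends this upper bound to all passage times from a point into a cell of length $\ell$ and width $\Delta_\ell$. The constant $M$ enters only through a deterministic shift $CM\sigma_\ell$ (Section \ref{cells}).
\item[(2)] For $\nu>\mu$ the best such $M$ is automatically finite. Cut a path of length $2r$ in the middle, and extend each half by a length $\ell\ll r$ to reach a grid point. By (1), this shows that $h(R)-\nu R$, for $R=r+3\ell$, is at most $\frac12M\sigma_{2r}+CM\sigma_\ell+O(\sigma_R)$. Since $\chi_2<1$ and $\chi_1>0$, we get $M\leq\theta M+C$ with $\theta<1$. Letting $\nu\downarrow\mu$ proves Theorem \ref{nonrandom} (Section \ref{nonrandomsec}).
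\item[(3)] Now (1) applies with $\nu=\mu$. Moving $x$ and $y$ to grid points, outward for a lower bound and inward for an upper bound, proves Theorem \ref{main} (Section \ref{mainsec}).
\item[(4)] A covering argument and Euclidean geometry give Theorem \ref{wander} (Section \ref{last}).
\end{itemize}
Independence is used only in the proof of Lemma \ref{routine}.
\end{remark}

\begin{remark}\label{credit}
Steps (1) and (3) follow the method of Basu, Sidoravicius and Sly \cite{BSS14} for last passage percolation; see also \cite[Appendix C]{BGZ21}. With $\nu=\mu$ and $M$ bounded, our Lemma \ref{chain} is essentially \cite[Lemma 4.1]{AB26}. The comparison of a detour with the fluctuations in (4) goes back to Newman and Piza \cite{NP95}. Alexander describes the method of \cite{BSS14} in \cite[Remark 1.8]{Al24}, and sets it aside because it presupposes Theorem \ref{nonrandom}.

Our contribution is step (2), which breaks this circle. Bounding $h(2r)$ below by $2h(r)$ minus an error is a familiar approach \cite{HN01,DW16}, related to \cite{Al93,Te18}. Playing such an inequality against $\chi_2<1$ is also how \cite{Al24} finishes the proof of Theorem \ref{nonrandom}, and scales at which a normalized quantity is extremal are used in \cite{BSS23}. What appears to be new is to let the error depend on the unknown $M$, with a small coefficient, and to raise the slope so that $M$ is finite from the start. As a result we need no preliminary bound with a logarithm and no straightness estimate for geodesics, both of which are inputs to \cite{Al24} and to \cite{AB26}. Nor do we need the long row of independent slabs by which the nonrandom error is bounded in \cite[Section 7]{AB26}.
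\end{remark}

\section{Passage times from a point to a cell.}\label{cells}

We first remove the constants from \eqref{power}. For $r\geq1$ let
\[
  \tilde\sigma_r=\sup_{u\geq1}\ \sigma_u\min\big\{(r/u)^{\chi_1},(r/u)^{\chi_2}\big\}.
\]
Then $\sigma_r\leq\tilde\sigma_r\leq C\sigma_r$ by \eqref{power}. Each function of $r$ under the supremum satisfies \eqref{power} with $c=C=1$, so $\tilde\sigma$ does too. Replacing $\sigma$ on $[1,\infty)$ by a comparable function changes only the constants in \eqref{conc} and in the theorems (in Theorem \ref{wander}, keep $w$ fixed). Moreover, the case $r\leq1$ of Theorem \ref{nonrandom} is covered by Lemma \ref{routine}. In proving the theorems we may therefore replace $\sigma_r$ by $\tilde\sigma_r/\tilde\sigma_1$ for $r\geq1$, and by $1$ for $0\leq r\leq1$. Then for all $r,k\geq1$,
\begin{equation}\label{scale}
  k^{\chi_1}\sigma_r\leq\sigma_{kr}\leq k^{\chi_2}\sigma_r,\qquad \Delta_r\leq\Delta_{kr}\leq k\Delta_r,\qquad 1\leq\sigma_r\leq\Delta_r\leq r.
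\end{equation}
We use these relations freely, along with the identity
\begin{equation}\label{curv}
  |x|-x_1=\frac{|x^*|^2}{|x|+x_1}\qquad(x_1>0).
\end{equation}

For a random variable $X$ and $a>0$ write $[X]_a=a\log Ee^{X/a}$. Adding a constant to $X$ adds the same constant to $[X]_a$. H\"older's inequality, and bounding a maximum of exponentials by their sum, give
\begin{equation}\label{rules}
  [X+Y]_{a+b}\leq[X]_a+[Y]_b,\qquad \Big[\max_{i\leq N}X_i\Big]_a\leq\max_{i\leq N}\,[X_i]_a+a\log N.
\end{equation}
Taking $Y=0$ shows that $[X]_a$ is nonincreasing in $a$. Since $e^x$ dominates both $1_{\{x\geq0\}}$ and $x_+$,
\begin{equation}\label{markov}
  P(X\geq v)\leq e^{([X]_a-v)/a},\qquad E(X-v)_+\leq ae^{([X]_a-v)/a}.
\end{equation}
Integrating \eqref{conc} yields a constant $C_2$ such that
\begin{equation}\label{conc2}
  \big[\,|T(x,y)-h(|y-x|)|\,\big]_{C_2\sigma_r}\leq C_2\sigma_r\qquad\text{whenever }|y-x|\leq r.
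\end{equation}

For $\ell\geq1$ define a cell and a grid by
\[
  Q_\ell=\{x:\ \ell<x_1<3\ell,\ |x^*|<\Delta_\ell\},\qquad \LL_\ell=\ell\ZZ\times d^{-1/2}\Delta_\ell\ZZ^{d-1}.
\]
The forward cells $p+Q_\ell$, $p\in\LL_\ell$, cover $\RR^d$, and so do the backward cells $p-Q_\ell$. Given a slope $\nu$, let
\[
  W_\ell^\pm(p)=\sup\big\{T(p,x)-\nu|(x-p)_1|:\ x\in p\pm Q_\ell\big\}.
\]
Such a supremum over an open set is a.s.\ unaffected by the rule for breaking ties in $\varphi$. Indeed, each Voronoi cell is the closure of its interior, and a fixed point a.s.\ has a unique nearest vertex. So by A1(i), the law of $W_\ell^\pm(p)$ depends neither on $p$ nor on the sign.

\begin{lemma}\label{chain}
There is a constant $C_3$ with the following property. Let $\nu\in[\mu,\mu+1]$ and $M\geq0$ satisfy
\begin{equation}\label{hyp}
  h(s)\leq\nu s+M\sigma_s\qquad\text{for all }s\geq0.
\end{equation}
Then $[W_\ell^\pm(p)]_{C_3\sigma_\ell}\leq C_3(M+1)\sigma_\ell$ for all $\ell\geq1$ and $p\in\RR^d$.
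\end{lemma}

\begin{proof}
Fix $A\geq C_1$ with $A(2^{\chi_1}-1)\geq6C_2$, and let $f(\ell)=[W_\ell^+(0)]_{A\sigma_\ell}$. Let $\mP$ be the set of $p\in\LL_\ell$ with $p_1\in\{\ell,2\ell,3\ell\}$ and $|p^*|\leq3\Delta_\ell$; its size depends only on $d$. The cells $p+Q_\ell$, $p\in\mP$, cover $Q_{2\ell}$, so by the triangle inequality
\[
  W_{2\ell}^+(0)\leq\max_{p\in\mP}\big(T(0,p)-\nu p_1+W_\ell^+(p)\big).
\]
For $p\in\mP$ we have $|p|\leq6\ell$, and $|p|-p_1\leq5\sigma_\ell$ by \eqref{curv}. Hence \eqref{conc2} and \eqref{hyp} give
\[
  [T(0,p)-\nu p_1]_{6C_2\sigma_\ell}\leq(6C_2+5\nu+6M)\sigma_\ell.
\]
By the choice of $A$ we have $A\sigma_{2\ell}\geq6C_2\sigma_\ell+A\sigma_\ell$, so \eqref{rules} yields
\[
  f(2\ell)\leq f(\ell)+(6C_2+5\nu+6M)\sigma_\ell+A\sigma_{2\ell}\log|\mP|\leq f(\ell)+C(M+1)\sigma_\ell.
\]
For $1\leq\ell<2$ the cell $Q_\ell$ lies within distance 8 of the origin, so $f(\ell)\leq8C_1$ by Lemma \ref{routine}(ii). Iterating, we obtain for all $\ell\geq1$
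\[
  f(\ell)\leq8C_1+C(M+1)\sigma_\ell\sum_{j\geq1}2^{-j\chi_1}.
\]
This proves the lemma, with $C_3\geq A$ large enough.
\end{proof}

\section{Proof of Theorem \ref{nonrandom}.}\label{nonrandomsec}

The lower bound is part of Lemma \ref{routine}(iii). For the upper bound, fix $\nu\in(\mu,\mu+1]$ and let
\[
  M=\sup_{s\geq0}\frac{h(s)-\nu s}{\sigma_s}.
\]
Then $0\leq M<\infty$, because $h(0)=0$, $h$ is locally bounded, and $h(s)<\nu s$ for large $s$. Thus \eqref{hyp} holds. We will bound $M$ by a constant, and no constant in this section depends on $\nu$ or $M$.

Let $n\geq4$ be an integer, to be chosen in Step 4. Given $R$, put
\[
  \ell=R/n,\qquad r=R-3\ell.
\]
Since $h(R)/R\to\mu$, there is $R_0=R_0(n)$ such that for $R\geq R_0$,
\begin{equation}\label{R0}
  \ell>\beta\qquad\text{and}\qquad h(R)\leq\mu R+\tfrac12\mu\ell.
\end{equation}
Fix such an $R$. We estimate from both sides the mean of
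\[
  U=\inf_{z\in S}\big(T(0,z)-\nu z_1\big),\qquad\text{where } S=\{z:|z_1-r|<\ell\}.
\]

\subsection{Step 1. Cutting a path in the middle.}
Edges are shorter than $\ell$, so every path from $\varphi(0)$ to $\varphi(2re_1)$ has a vertex in the slab $S$. Therefore
\[
  T(0,2re_1)-2\nu r\geq U+\inf_{z\in S}\big(T(2re_1,z)-\nu(2r-z_1)\big).
\]
The half-turn about $re_1$ in the first two coordinates preserves $S$ and exchanges $0$ with $2re_1$. So the last infimum has the same law as $U$, and taking expectations gives
\begin{equation}\label{Uupper}
  EU\leq\tfrac12\big(h(2r)-2\nu r\big)\leq\tfrac12M\sigma_{2r}\leq2^{\chi_2-1}M\sigma_R.
\end{equation}

\subsection{Step 2. Means at grid points beyond the slab.}
Let $\mP=\{p\in\LL_\ell:p_1=R-\ell\}$, and for $p\in\mP$ let $u_p=|p|-p_1\geq0$. We claim that
\begin{equation}\label{means}
  h(|p|)\geq h(R)-\nu\ell-M\sigma_\ell+\tfrac12\mu u_p.
\end{equation}
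If $u_p\leq\ell$, then $R=|p|+(\ell-u_p)$, so by subadditivity and \eqref{hyp},
\[
  h(|p|)\geq h(R)-h(\ell-u_p)\geq h(R)-\nu\ell+\nu u_p-M\sigma_\ell.
\]
If $u_p>\ell$, then by \eqref{R0},
\[
  h(|p|)\geq\mu(R-\ell+u_p)\geq h(R)-\mu\ell+\mu\big(u_p-\tfrac12\ell\big)\geq h(R)-\nu\ell+\tfrac12\mu u_p.
\]
In both cases \eqref{means} follows.

\subsection{Step 3. Extending a path to the grid.}
Each $z\in S$ lies in $p-Q_\ell$ for some $p\in\mP$. Since $T(0,p)\leq T(0,z)+T(z,p)$, we then have
\[
  T(0,z)-\nu z_1\geq T(0,p)-\nu(R-\ell)-W_\ell^-(p).
\]
Define
\[
  Y_p=\big(h(|p|)-T(0,p)\big)+\big(W_\ell^-(p)-C_3M\sigma_\ell\big).
\]
Combining the last two displays with \eqref{means}, we get
\begin{equation}\label{Ulower}
  U\geq h(R)-\nu R-(C_3+1)M\sigma_\ell-\sum_{p\in\mP}\big(Y_p-\tfrac12\mu u_p\big)_+.
\end{equation}
Let $a_p=(C_2+C_3)\sigma(|p|)$. As $|p|\geq\ell$, Lemma \ref{chain}, \eqref{conc2} and \eqref{rules} show that $[Y_p]_{a_p}\leq a_p$, a bound which no longer involves $M$.

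Write $k=|p^*|/\Delta_R$. Then $|p|\leq(1+k)R$, so by \eqref{scale} and \eqref{curv},
\[
  a_p\leq C(1+k)^{\chi_2}\sigma_R,\qquad u_p\geq\frac{|p^*|^2}{2|p|}\geq\frac{k^2\sigma_R}{2(1+k)}.
\]
By \eqref{markov}, it follows that
\[
  E\big(Y_p-\tfrac12\mu u_p\big)_+\leq a_pe^{1-\mu u_p/(2a_p)}\leq C\sigma_R(1+k)\exp\left(-\frac{ck^2}{(1+k)^{1+\chi_2}}\right).
\]
Because $\chi_2<1$, the right side decays faster than any power of $k$. The points $p^*/\Delta_R$ form a cubic lattice with spacing at least $1/(n\sqrt d)$. Hence the sum in \eqref{Ulower} has mean at most $C(n)\sigma_R$, with $C(n)$ independent of $R$.

\subsection{Step 4. Solving for $M$.}
Taking expectations in \eqref{Ulower} and using \eqref{Uupper} and $\sigma_\ell\leq n^{-\chi_1}\sigma_R$, we find that for all $R\geq R_0$,
\[
  \frac{h(R)-\nu R}{\sigma_R}\leq\theta M+C(n),\qquad\text{where }\theta=2^{\chi_2-1}+(C_3+1)n^{-\chi_1}.
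\]
Choose $n$ so that $\theta<1$. For $R<R_0$ the left side is at most $C_1R_0$, by Lemma \ref{routine}(ii). The supremum over $R$ therefore gives $M\leq\theta M+C$. Since $M$ is finite, $M\leq C_4:=C/(1-\theta)$. Letting $\nu\downarrow\mu$ in \eqref{hyp}, we conclude that
\begin{equation}\label{hbound}
  \mu s\leq h(s)\leq\mu s+C_4\sigma_s\qquad\text{for all }s\geq0.
\end{equation}
This proves Theorem \ref{nonrandom}.\qed

\section{Proof of Theorem \ref{main}.}\label{mainsec}

In this section constants may depend on $\ep$, and we may assume $\ep\leq1$. Let
\[
  G=G_r(K),\qquad \ell=\frac{\ep r}{10},\qquad v=\frac{t\sigma_r}{4}.
\]
The hypothesis on $t$ allows us to make $v$ larger than any given constant multiple of $K^2\sigma_r$.

Suppose first that $K\Delta_r\geq\ell$. Then $G$ lies in a ball $B$ of radius
\[
  \rho=r+K\Delta_r\leq C(K\Delta_r)^2/r=CK^2\sigma_r,
\]
so we may assume $C_1\rho\leq v$. By Lemma \ref{routine}(ii), both $ET(x,y)$ and $h(|(y-x)_1|)$ are at most $v$ for $x,y\in G$. Thus the event in \eqref{main2} is empty. The event in \eqref{main1} forces $D(B)\geq4v$, which has probability at most $e^{-3v/C_1}\leq e^{-ct}$.

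From now on suppose $K\Delta_r<\ell$, so that $\ell>1$. Let $\mP$ be the set of $p\in\LL_\ell$ whose forward or backward cell meets $G$. Both $\mP$ and $G$ lie in the cylinder
\[
  G'=[-3\ell,r+3\ell]\times2K\Delta_r\mkB_{d-1},
\]
which has diameter at most $2r$, and $|\mP|\leq CK^{d-1}$. If $a,b\in G'$ and $(b-a)_1\geq2\ell$, then \eqref{curv} and \eqref{hbound} give
\begin{equation}\label{flat}
  0\leq h(|b-a|)-\mu(b-a)_1\leq\mu\frac{(4K\Delta_r)^2}{4\ell}+C_4\sigma_{2r}\leq CK^2\sigma_r<v.
\end{equation}

By \eqref{hbound}, Lemma \ref{chain} applies with $\nu=\mu$ and $M=C_4$. With this slope, let $\mE$ be the event that
\[
  W_\ell^\pm(p)\leq v\quad\text{and}\quad|T(p,q)-h(|q-p|)|\leq v\qquad\text{for all }p,q\in\mP.
\]
Lemma \ref{chain}, \eqref{conc2} and \eqref{markov} give $P(\mE^c)\leq CK^{2d}e^{-ct}$, and this is at most $Ce^{-ct/2}$ because $K^2\leq t$. It remains to show that on $\mE$ neither event in the theorem occurs. Let $x,y\in G$, labeled so that $x_1\leq y_1$.

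\medskip
\emph{Downward deviations.} Choose $p,q\in\mP$ with $x\in p+Q_\ell$ and $y\in q-Q_\ell$. On $\mE$,
\begin{align*}
  \mu(q-p)_1-v\leq T(p,q)&\leq T(p,x)+T(x,y)+T(y,q)\\
  &\leq\mu(x-p)_1+T(x,y)+\mu(q-y)_1+2v,
\end{align*}
so that
\[
  T(x,y)\geq\mu(y-x)_1-3v.
\]
Since $h((y-x)_1)\leq\mu(y-x)_1+C_4\sigma_r<\mu(y-x)_1+v$, this excludes the event in \eqref{main2}. If $|y-x|\geq\ep r$, then $(y-x)_1\geq\ep r-2K\Delta_r\geq8\ell$, and \eqref{flat} gives $T(x,y)>ET(x,y)-4v$ as well.

\medskip
\emph{Upward deviations.} Let $|y-x|\geq\ep r$, and this time choose $p,q\in\mP$ with $x\in p-Q_\ell$ and $y\in q+Q_\ell$. Then $(q-p)_1\geq8\ell-6\ell=2\ell$, so on $\mE$ we have $T(p,q)<\mu(q-p)_1+2v$ by \eqref{flat}. Hence
\[
  T(x,y)\leq T(x,p)+T(p,q)+T(q,y)<\mu(y-x)_1+4v\leq ET(x,y)+4v.
\]
As $4v=t\sigma_r$, the event in \eqref{main1} is excluded too. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{wander} and Lemma \ref{routine}.}\label{last}

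A geodesic may leave $G_{r,s}$ close to one of its endpoints, so we first extend \eqref{main1} to pairs at all distances.

\begin{proposition}\label{allpairs}
Assume A1--A3. For $r\geq1$, $1\leq K\leq r/\Delta_r$ and $t\geq0$,
\[
  P\Big(\exists\, x,y\in G_r(K):\ \big|T(x,y)-\mu|y-x|\big|\geq t\sigma_r\Big)\leq CK^{2d}e^{-ct}.
\]
\end{proposition}

\begin{proof}
We may assume $t>1+2\mu$. Write $G=G_r(K)$ and $\rho=K\Delta_r\leq r$, and call a pair $x,y$ \emph{bad} if $|T(x,y)-\mu|y-x||\geq t\sigma_r$.

Let $j\geq0$ be an integer with $\ell=2^{-j}r\geq1$, and consider pairs with $\ell\leq|y-x|\leq3\ell$. Let $\mC$ be any rotated and translated copy of $G_{5\ell}(1)$. Since $\sigma_r\geq2^{j\chi_1}\sigma_\ell$, Theorem \ref{main} (with $K=1$, $\ep=1/5$) and \eqref{hbound} show that $\mC$ contains a bad pair of this kind with probability at most $C\exp(-c2^{j\chi_1}t)$.

We now count the copies needed to contain all such pairs in $G$. Let $\delta=4^{-j}/(10K)$. Choose $\mN\subset G$ with $|\mN|\leq C\delta^{-d}$ such that for each $x\in G$ some $a\in\mN$ satisfies $|(x-a)_1|\leq\delta r$ and $|(x-a)^*|\leq\delta\rho$. Let $a,b\in\mN$ approximate $x,y$ in this way. Then $|x-a|$ and $|y-b|$ are at most $\ell/5$, so $\ell/2\leq|b-a|\leq4\ell$. The parallelogram spanned by $x-a$ and $b-a$ has area at most
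\[
  |(x-a)_1|\,|(b-a)^*|+|(x-a)^*|\,|b-a|\leq\delta r\cdot2\rho+\delta\rho\cdot3r=5\delta r\rho.
\]
So the distance from $x$ to the line through $a$ and $b$ is at most $10\delta r\rho/\ell=2^{-j}\Delta_r\leq\Delta_\ell$, and the same holds for $y$. Thus $x$ and $y$ lie in the copy of $G_{5\ell}(1)$ which has this line as its axis and $(a+b)/2$ as its center. There are at most $|\mN|^2$ such copies.

Since $G$ has diameter at most $3r$, the probability that it contains a bad pair with $|y-x|\geq2$ is at most
\[
  \sum_{j\geq0}C(4^jK)^{2d}\exp(-c2^{j\chi_1}t)\leq CK^{2d}e^{-ct}.
\]
Each remaining pair lies in one of $Cr^d$ fixed balls $B$ of radius 4, and can be bad only if $D(B)\geq t\sigma_r$. By Lemma \ref{routine}(ii) these pairs contribute at most $Cr^de^{-t\sigma_r/C_1}$. This is at most $Ce^{-ct}$, because $2t\sigma_r\geq t+r^{\chi_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wander}]
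Recall \eqref{wLm} and take $s\geq4\beta K$. Then $4\beta\leq m\leq w\leq L$ and $K\Delta_r\leq w/4$. Suppose that $x,y$ are as in the event of the theorem. Since $\varphi(x)\in G_{r,s}$, we have $x\neq y$, and the first vertex $z$ of $\Gamma_{xy}$ outside $G_{r,s}$ is within distance $\beta$ of $G_{r,s}$. So $x,y,z$ all lie in
\[
  G'=[-2m,r+2m]\times2w\mkB_{d-1},
\]
whose diameter is at most $9L$. We claim that
\begin{equation}\label{excess}
  |z-x|+|y-z|-|y-x|\geq m/14.
\end{equation}

Suppose $|z^*|>w$. The triangle inequality for the planar vectors $((z-x)_1,|(z-x)^*|)$ and $((y-z)_1,|(y-z)^*|)$, together with $|(y-x)^*|\leq w/2$, gives
\[
  \big(|z-x|+|y-z|\big)^2\geq(y-x)_1^2+(3w/2)^2\geq|y-x|^2+2w^2.
\]
The left side of \eqref{excess} is then at least $2w^2/(27L)\geq m/14$. Suppose instead that $z_1<-m$. The unit vector $u=(y-x)/|y-x|$ has $u_1\geq1/\sqrt2$, so
\[
  |y-z|\geq(y-z)\cdot u=|y-x|+(x-z)\cdot u\geq|y-x|+m/\sqrt2-|z-x|.
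\]
The case $z_1>r+m$ is symmetric, so \eqref{excess} holds.

On the other hand $T(x,z)+T(z,y)=T(x,y)$. Hence for one of the three pairs among $x,y,z$, the passage time differs from $\mu$ times the distance by at least $\mu m/42$. Let $\tau=m/\sigma_L=w^2/\Delta_L^2$, so that $\mu m/42\geq c\tau\sigma_{5L}$. The set $G'$ lies in a translate of $G_{5L}(K')$, where $K'=\max(1,2w/\Delta_{5L})$ satisfies $K'\leq5L/\Delta_{5L}$ and $(K')^2\leq1+4\tau$. By Proposition \ref{allpairs}, the probability in the theorem is at most $C(1+4\tau)^de^{-c\tau}\leq Ce^{-c\tau/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{routine}]
Here $\sigma$ is the original function in A3.

(i) Let $B,B'$ be balls at distance at least $\beta$, with $B$ so small that $E|\VV\cap B|<1$. (The intensity of $\VV$ is finite by A1(v).) The event that an edge joins $B$ to $B'$ is determined by the restriction of $\GG$ to either ball, so by A1(iii) it is independent of itself. Its probability is less than 1, and hence is 0. Countably many such pairs of balls account for all possible edges longer than $\beta$.

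(ii) Let $B'$ be the ball concentric with $B$ of radius $\rho+1$, so that $\varphi(B)\subset B'$, and let $\zeta=Ee^{\lambda\eta_e}$. Given $\GG$, join $x,y\in\VV\cap B'$ by a self-avoiding path $\Gamma$ of Euclidean length at most $C\rho$. By (i) and Jensen's inequality,
\[
  E\big(e^{\lambda T(x,y)/\beta}\,\big|\,\GG\big)\leq\prod_{e\in\Gamma}\zeta^{|e|/\beta}\leq e^{C\rho}.
\]
Summing over $x,y$ and using A1(v), we get $Ee^{\lambda D(B)/\beta}\leq C\rho^{2d}e^{C\rho}\leq e^{C'\rho}$ for some constant $C'\geq1$. By Jensen's inequality again, $C_1=C'\beta/\lambda$ has the required property.

(iii) The function $h$ is subadditive and, by (ii), locally bounded. So the limit exists, is finite, and equals the infimum. Positivity follows from the usual Peierls argument. Tile $\RR^d$ by cubes of side $2\beta$, and call two cubes adjacent if their closures meet. Call a cube \emph{fast} if some edge with an endpoint in it has passage time less than $\delta$. There are finitely many edges with an endpoint in a given cube, all with positive times, so the probability $\alpha$ that the cube is fast tends to 0 with $\delta$. By (i), A1(iii) and A2, pairwise nonadjacent cubes are fast independently.

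There are at most $C^k$ connected sets of $k$ cubes which meet the unit ball about the origin. Among any $k/2$ cubes, at least $k/2^{d+1}$ are pairwise nonadjacent. So the probability that one of these connected sets contains $k/2$ or more fast cubes is at most $(2C)^k\alpha^{k/2^{d+1}}$. Fix $\delta$ so that this is summable in $k$. Then a.s., for all large $k$, every path from $\varphi(0)$ whose vertices occupy $k$ cubes has at least $k/4$ edges of time at least $\delta$. It follows that $\liminf_rT(0,re_1)/r\geq\delta/(8\beta)$ a.s., and Fatou's lemma gives $\mu>0$.

(iv) Fix $t_0$ for which the right side of \eqref{conc} is less than $1/2$. The origin is a.s.\ interior to a Voronoi cell, so there is $r_1\in(0,1)$ with $P(T(0,re_1)=0)>1/2$ for $r\leq r_1$. For these $r$, \eqref{conc} forces $h(r)<t_0\sigma_r$. For $r_1\leq r\leq1$ we have $h(r)\leq C_1\leq C_1\sigma_r/\sigma_{r_1}$.
\end{proof}

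\end{document}
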